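# Internal forms are doubled spinors: a short proof of the Hodge classification for the Standard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dąbrowski, D'Andrea and Sitarz classified the internal Dirac operators of the one-generation Standard Model for which the Hilbert space is a self-Morita equivalence bimodule over the Clifford algebra. We give a short proof of the whole classification, using only Schur's lemma and the finite-dimensional bicommutant theorem. The four families come from two binary choices, and the nonvanishing conditions say that two small graphs are connected. The same argument gives a necessary and sufficient criterion for any number of generations.

## 1. Introduction

Let $C$ be the Clifford algebra of a finite real spectral triple with real structure $J$. Write $C'$ for its commutant and $C^\circ=JCJ^{-1}$. The **second order condition** is $C^\circ\subseteq C'$. The **Hodge property** is $C^\circ=C'$.

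**Previous results.** For the Standard Model with one generation, Boyle and Farnsworth [1] found that the second order condition has four families of solutions. Dąbrowski, D'Andrea and Sitarz [2] rederived this list and determined which operators in each family have the Hodge property. This is Theorem 1 below.

To my knowledge, [2] contains the only proof of the full classification. It obtains the four families by multiplying out block matrices. It then constructs two auxiliary algebras and an auxiliary unitary, and parametrizes a 112-dimensional commutant. Finally it solves one linear system per family, in 70, 70, 44 and 44 unknowns. The last two computations are omitted in the arXiv text.

Shorter arguments are known inside the first family.

- Dąbrowski and Sitarz [3] treat the Chamseddine–Connes operators by a dimension count and Schur's lemma in the lepton and quark sectors, taking the second order condition from [2]. They also give sufficient conditions for three generations.
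- Bochniak and Sitarz [4] show that a spin$^c$ condition on the particle space gives the Hodge property after doubling by the antiparticles. They do so by listing the simple summands of the algebras.

Step 2 below builds on both ideas.

**What is new.** The key observation is that *every* solution of the second order condition is a double, provided one may exchange the right-handed neutrino or the right-handed up quark with its antiparticle. This follows in a few lines from the invariance of one kernel. A single lemma then handles necessity and sufficiency in all four families. The proof needs no auxiliary algebra, no list of simple summands and no linear system.

Section 4, which is not needed for Theorem 1, extends the result to all Dirac operators with any number of generations. This case was left open in [2, §6], and [3, 4] treat it only without leptoquark terms.

No result of [1]–[4] is used in the proofs.

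## 2. Setting and statement

### The data

Let $H=M_4(\mathbb C)\oplus M_4(\mathbb C)$ with the trace inner product, and put $g=\operatorname{diag}(1,1,-1,-1)$. Define
$$J(v,w)=(w^*,v^*),\qquad \gamma(v,w)=(gv,-wg),\qquad \xi^\circ=J\xi^*J .$$
The real algebra $\mathbb C\oplus\mathbb H\oplus M_3(\mathbb C)$ enters only through its complex span in $\operatorname{End}H$, which is
$$A=\mathbb C\oplus\mathbb C\oplus M_2(\mathbb C)\oplus M_3(\mathbb C).$$
For $a=(\lambda,\lambda',q,m)\in A$, put $\sigma=\operatorname{diag}(\lambda,\lambda',q)$ and $\tau=\operatorname{diag}(\lambda,m)$. Then
$$a(v,w)=(\sigma v,\tau w),\qquad a^\circ(v,w)=(v\tau,w\sigma).$$

A *Dirac operator* is a selfadjoint $D$ that is odd ($D\gamma=-\gamma D$), commutes with $J$, and satisfies $[[D,a],b^\circ]=0$ for all $a,b\in A$. Its *Clifford algebra* $C$ is the $*$-algebra generated by $A$ and $[D,A]$.

Let $P_1,P_{1'},P_2,P_3$ be the units of the four summands of $A$. Cutting $v$ and $w$ along the blocks of $\sigma$ and $\tau$ splits $H$ into twelve subspaces, the *multiplets*:
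$$v:\ \begin{pmatrix}\nu&u\\ e&d\\ L&Q\end{pmatrix},\qquad
w:\ \begin{pmatrix}\bar\nu&\bar e&\bar L\\ \bar u&\bar d&\bar Q\end{pmatrix},\qquad \bar x=Jx .$$
In the following table, the cell of *left type* $i$ and *right type* $j$ is $P_iP_j^\circ H$. The signs are those of $\gamma$.

| | $j=1$ | $j=3$ | $j=1'$ | $j=2$ |
|---|---|---|---|---|
| $i=1$ | $\nu^+,\ \bar\nu^-$ | $u^+$ | $\bar e^-$ | $\bar L^+$ |
| $i=1'$ | $e^+$ | $d^+$ | | |
| $i=2$ | $L^-$ | $Q^-$ | | |
| $i=3$ | $\bar u^-$ | | $\bar d^-$ | $\bar Q^+$ |

### The parameters

The form of $D$ is standard [2, 5, 6]. We derive it to keep the paper self-contained. Put
$$T=D-\sum_iP_iDP_i=\sum_i[D,P_i]P_i .$$
This operator lies in $C$, is selfadjoint and odd, and commutes with $A^\circ$.

For $a\in A$, the odd operator $[D-T,a]=\sum_iP_i[D,a]P_i$ preserves every cell. It therefore vanishes on the cells with a single sign. It also vanishes on $\nu\oplus\bar\nu$, since $a$ is a scalar on $P_1H$. Hence $[D,a]=[T,a]$, and
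$$C\text{ is generated by }A\text{ and }T,\qquad C^\circ\text{ is generated by }A^\circ\text{ and }T^\circ .$$

The operator $T$ can only join multiplets with the same right type, different left types and opposite signs. By the table, it consists of seven blocks and their adjoints:
$$\alpha_1:L\to\nu,\qquad \alpha_2:L\to e,\qquad \delta_1:\bar u\to\nu,\qquad \delta_2:\bar u\to e,\qquad \varepsilon:\bar\nu\to e,$$
$$\beta_1:Q\to u,\qquad \beta_2:Q\to d .$$
The last two commute with the right action of $M_3(\mathbb C)$, so they act identically on the three colours. Thus $\alpha_i,\beta_i$ are rows of length 2, the $\delta_i$ are rows of length 3, and $\varepsilon$ is a scalar. In the notation of [2], $T=D_0$ and
$$\alpha_i=(\alpha_{i3},\alpha_{i4}),\quad \beta_i=(\beta_{i3},\beta_{i4}),\quad \delta_i=(\delta_{i2},\delta_{i3},\delta_{i4}),\quad \varepsilon=\delta_{21}.$$

All values of the parameters occur, as $D=T+T^\circ$ shows. In general $D-T-T^\circ$ is odd and commutes with $A$ and $J$, hence also with $A^\circ$. So it is a Majorana mass joining $\nu$ and $\bar\nu$, which has no effect on $C$.

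### The theorem

**Theorem 1** ([1] and [2, §§4–5]). *The second order condition holds if and only if at least one of the four cases below occurs. In each case, the Hodge property holds if and only if the condition in the last column does.*

| Case | Vanishing blocks | Condition for the Hodge property |
|---|---|---|
| 1 | $\varepsilon,\delta_1,\delta_2$ | $\alpha_1,\alpha_2,\beta_1,\beta_2$ are all nonzero, and there are no phases $z_1,z_2\in U(1)$ with $\alpha_1=z_1\beta_1$ and $\alpha_2=z_2\beta_2$ |
| 2 | $\alpha_1,\delta_1,\delta_2$ | $\varepsilon,\alpha_2,\beta_1,\beta_2$ are all nonzero |
| 3 | $\varepsilon,\beta_1$ | $\beta_2\neq0$, and at least three of $\alpha_1,\alpha_2,\delta_1,\delta_2$ are nonzero |
| 4 | $\alpha_1,\delta_1,\beta_1$ | $\varepsilon,\alpha_2,\delta_2,\beta_2$ are all nonzero |

The Hodge property implies the second order condition, so this classifies all Dirac operators with the Hodge property. In each family the exceptions visibly have measure zero.

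## 3. Proof of Theorem 1

### Step 1. The second order condition

Put $W=e\oplus L\oplus d\oplus Q$. No block of $T$ touches $JW$, so $T^\circ$ vanishes on $W$. Call the following four subspaces *halves*:
$$F_1=W\oplus\nu\oplus u,\quad F_2=W\oplus\bar\nu\oplus u,\quad F_3=W\oplus\nu\oplus\bar u,\quad F_4=W\oplus\bar\nu\oplus\bar u .$$
Each half $F$ is invariant under $A$ and $A^\circ$, and $H=F\oplus JF$ orthogonally. By the list of blocks, case $k$ says exactly that $T$ vanishes on $JF_k$. Equivalently, $T^\circ$ vanishes on $F_k$. So the first assertion of the theorem is the following.

**Lemma 1.** *The second order condition holds if and only if $T^\circ$ vanishes on some half.*

*Proof.* If $T^\circ$ vanishes on $F$, the selfadjoint operators $T$ and $T^\circ$ are supported on the orthogonal subspaces $F$ and $JF$, so they commute. The other pairs of generators of $C$ and $C^\circ$ always commute.

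Conversely, suppose $T^\circ\in C'$. Then $K=\ker T^\circ$ is $C$-invariant, and it contains $W$.

- If $\beta_1\ne0$, then $K\supseteq P_1TQ=u$. If $\beta_1=0$, then $Tu=0$, so $K\supseteq\bar u$.
- If $\varepsilon\ne0$, then $K\supseteq P_1Te=\bar\nu$. If $\varepsilon=0$, then $T\bar\nu=0$, so $K\supseteq\nu$.

Hence $K$ contains a half. ∎

### Step 2. The Hodge property is decided on one half

Fix a half $F$ on which $T^\circ$ vanishes. Both $C$ and $C^\circ$ preserve $F$ and $JF$. Only the right types $1$ and $3$ occur in $F$. So, as a $C$-module,
$$F=X\oplus(Y\otimes\mathbb C^3),$$
where $X=P_1^\circ F$ and $Y$ is one colour of $P_3^\circ F$. Since $T^\circ|_F=0$,
$$C^\circ|_F=A^\circ|_F=\mathbb C\,1_X\oplus\bigl(1_Y\otimes M_3(\mathbb C)\bigr).$$

**Lemma 2.** *The Hodge property holds if and only if the $C$-modules $X$ and $Y$ are irreducible and inequivalent.*

*Proof.* By Schur's lemma and the two formulas above, the condition on $X$ and $Y$ is equivalent to
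$$(C|_F)'=C^\circ|_F\qquad\text{in }\operatorname{End}F. \tag{1}$$
The Hodge property implies (1), because an element of $(C|_F)'$ extended by zero lies in $C'=C^\circ$.

Conversely, assume (1). Taking commutants and then conjugating by $J$ gives
$$(C|_{JF})'=C^\circ|_{JF}. \tag{2}$$
The modules $X$ and $Y$ are irreducible under $C$ but not under $A$, so $T$ is nonzero on both. By irreducibility, $F$ is the span of $CTH$. Hence the $*$-algebra $C'$ preserves $F$. The orthogonal projection $p$ onto $F$ therefore lies in $C''=C$, and $1-p=JpJ$ lies in $C^\circ$.

Any $\xi\in C'$ commutes with $p$. By (1) and (2), $\xi=pb+(1-p)c$ for some $b,c\in C^\circ$. Thus $C'\subseteq C^\circ$, and Lemma 1 gives the reverse inclusion. ∎

### Step 3. Reading off the conditions

**Irreducibility.** The multiplets in $X$ are irreducible $A$-modules with distinct left types. So the $A$-invariant subspaces of $X$ are just the sums of multiplets. Such a sum is $T$-invariant exactly when no nonzero block joins it to its complement. Hence $X$ is irreducible if and only if the nonzero blocks form a connected graph on its multiplets. The same holds for $Y$.

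The available edges are as follows.

| Case | $X$ | $Y$ |
|---|---|---|
| 1 | path $\nu\overset{\alpha_1}{\longleftrightarrow}L\overset{\alpha_2}{\longleftrightarrow}e$ | path $u\overset{\beta_1}{\longleftrightarrow}Q\overset{\beta_2}{\longleftrightarrow}d$ |
| 2 | path $\bar\nu\overset{\varepsilon}{\longleftrightarrow}e\overset{\alpha_2}{\longleftrightarrow}L$ | the same path |
| 3 | cycle $\nu\overset{\alpha_1}{\longleftrightarrow}L\overset{\alpha_2}{\longleftrightarrow}e\overset{\delta_2}{\longleftrightarrow}\bar u\overset{\delta_1}{\longleftrightarrow}\nu$ | edge $Q\overset{\beta_2}{\longleftrightarrow}d$ |
| 4 | star with centre $e$ and edges $\varepsilon,\alpha_2,\delta_2$ to $\bar\nu,L,\bar u$ | the same edge |

To stay connected, a tree needs all its edges, and a cycle can lose at most one. These are precisely the nonvanishing conditions of the theorem.

**Inequivalence.** Assume that $X$ and $Y$ are irreducible.

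- In cases 3 and 4 they have dimensions 7 and 3, so they are inequivalent.
- In case 2 the element $P_{1'}TP_1\in C$ is the block $\varepsilon\ne0$ on $X$ and is zero on $Y$, so they are inequivalent.
- In case 1 both are $\mathbb C^4$, with $A$ acting by $\operatorname{diag}(\lambda,\lambda',q)$. By Schur's lemma an equivalence $Y\to X$ is a multiple of a unitary. The unitaries commuting with $A$ are, up to a phase, the matrices $\operatorname{diag}(z_1,z_2,1,1)$. Such a matrix conjugates $T|_Y$ into $T|_X$ exactly when $\alpha_1=z_1\beta_1$ and $\alpha_2=z_2\beta_2$.

With Lemma 2, this proves Theorem 1. ∎

**Remark.** The two algebras that are the starting point in [2] come out as a by-product. Under the Hodge property $p\in C$, so by (1)
$$C=C|_F\oplus C|_{JF}\cong\operatorname{End}X\oplus\operatorname{End}Y\oplus\mathbb C\oplus M_3(\mathbb C).$$
This is $M_4\oplus M_4\oplus\mathbb C\oplus M_3$ in cases 1 and 2, and $M_7\oplus M_3\oplus\mathbb C\oplus M_3$ in cases 3 and 4. Also, (1) reads $(C|_F)'=A^\circ|_F$, which is the spin$^c$ condition of [4] for $F$. This explains the title.

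## 4. Any number of generations

For $n$ generations, tensor $H$ with $\mathbb C^n$, on which $J$ acts by complex conjugation. The derivation of $T$ in Section 2 is unchanged, and the entries of the seven blocks become $n\times n$ matrices.

The two binary choices now become choices of subspaces. Define a *half* to be a subspace
$$F=W\oplus N\oplus J(\bar\nu\ominus N)\oplus U\oplus J(u\ominus U),$$
where $N\subseteq\bar\nu$ is any subspace, $U\subseteq u$ is any $A^\circ$-invariant subspace, and $\ominus$ denotes orthogonal complement. For $n=1$ these are $F_1,\dots,F_4$. As before, $F$ is invariant under $A$ and $A^\circ$, it contains only the right types $1$ and $3$, and $H=F\oplus JF$. Define $X$ and $Y$ as in Step 2.

**Theorem 2.** *Let $n\ge1$.*

*(a) The second order condition holds if and only if $T^\circ$ vanishes on some half.*

*(b) For any such half, the Hodge property holds if and only if $X$ and $Y$ are irreducible and inequivalent.*

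*(c) Fix a half $F$. In the real vector space of Dirac operators with $T^\circ|_F=0$, the Hodge property fails only on a proper real algebraic subset, which has measure zero.*

*Proof.* (a) Sufficiency is proved as in Lemma 1. For necessity, take $N=P_1Te$ and $U=P_1TQ$. The $C$-invariant space $K=\ker T^\circ$ contains $W$, hence also $N$ and $U$. Since $T\bar\nu\subseteq e$ and $Tu\subseteq Q$, selfadjointness shows that $T$ vanishes on $\bar\nu\ominus N$ and on $u\ominus U$. So $K$ contains their images under $J$, and $F\subseteq K$.

(b) The proof of Lemma 2 applies word for word.

(c) By (b), the Hodge property says that the commutant of $C$ on $X\oplus Y$ has the least possible dimension, namely 2. This commutant is the kernel of $\xi\mapsto[T,\xi]$ on $\operatorname{End}_A(X\oplus Y)$. Failure is therefore the vanishing of certain minors, and it suffices to give one example for each $F$.

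Let $S$ be the nilpotent Jordan block of size $n$. Take $\alpha_2=(1_n,S)$, $\beta_2=(2\cdot1_n,S)$ and $\delta_1=0$. Choose $\alpha_1,\varepsilon,\beta_1,\delta_2$ so that $T$ vanishes on $JF$ and is injective on each of $F\cap\nu$, $F\cap\bar\nu$, one colour of $F\cap u$, and the first colour of $F\cap\bar u$. This is possible because each of these spaces has dimension at most $n$. Their images lie in $L,e,Q,e$ respectively.

Let $\xi$ commute with $C$ on $X\oplus Y$. It acts on the left type $1'$ by a matrix $x\in M_{2n}(\mathbb C)$, and on the left type $2$ by $1_2\otimes y$ with $y\in M_{2n}(\mathbb C)$. Put $\Lambda=1_n\oplus2\cdot1_n$ and $\Sigma=S\oplus S$. Commutation with $P_{1'}TP_2$ and its adjoint gives
$$x\Lambda=\Lambda y,\qquad y\Lambda=\Lambda x,\qquad x\Sigma=\Sigma y,\qquad y\Sigma^*=\Sigma^*x .$$
Thus $x$ commutes with $\Lambda^2$, so it is block diagonal and $y=x$. Its two blocks commute with $S$ and $S^*$, so they are scalars. After subtracting multiples of $1_X$ and $1_Y$, we may assume that $\xi$ vanishes on $W_0=W\cap(X\oplus Y)$.

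Now let $V$ be either $P_1(X\oplus Y)$ or the first colour of $P_3X$. Then $\xi$ preserves $V$, and $T$ maps $V$ injectively into $W_0$. For $h\in V$ we get $T\xi h=\xi Th=0$, so $\xi h=0$. These two spaces and $W_0$ generate $X\oplus Y$ as an $A$-module. Hence $\xi=0$, and the commutant has dimension 2. ∎

## References

[1] L. Boyle, S. Farnsworth, *Non-commutative geometry, non-associative geometry and the standard model of particle physics*, New J. Phys. 16 (2014), 123027. arXiv:1401.5083.

[2] L. Dąbrowski, F. D'Andrea, A. Sitarz, *The Standard Model in noncommutative geometry: fundamental fermions as internal forms*, Lett. Math. Phys. 108 (2018), 1323. arXiv:1703.05279.

[3] L. Dąbrowski, A. Sitarz, *Fermion masses, mass-mixing and the almost commutative geometry of the Standard Model*, J. High Energy Phys. 2019, 68. arXiv:1806.07282.

[4] A. Bochniak, A. Sitarz, *A spectral geometry for the Standard Model without the fermion doubling*, arXiv:2001.02902 (2020).

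[5] T. Krajewski, *Classification of finite spectral triples*, J. Geom. Phys. 28 (1998), 1–30.

[6] M. Paschke, A. Sitarz, *Discrete spectral triples and their symmetries*, J. Math. Phys. 39 (1998), 6191–6205.
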